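\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Computation}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\H{\mathbb{H}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\calO{\mathcal{O}}
\def\U{\mathcal{U}}

\begin{document}

\title[Regular Tessellation Link Complements]{A Short Proof that the List of Regular Tessellation Link Complements is Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"orner proved that between 19 and 21 link complements are regular tessellations by ideal Platonic solids. Most of his argument shows that every universal regular tessellation outside a certain table has infinite volume. It combines a layer-by-layer construction with computer calculations in 24 further cases. We replace both by a short proof that needs no computer: an Euler characteristic count on a sphere leaves six cases, and reflection groups settle those. The machine check that the entries of the table have the stated properties is quoted and not reproved.
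\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hyperbolic 3-space is tessellated by regular ideal tetrahedra, by octahedra, by cubes, and by dodecahedra. A manifold quotient that inherits all orientation-preserving symmetries of one of these tessellations is called a regular tessellation. The complements of the minimally twisted 5-component chain link and of Thurston's congruence link are examples. G\"orner \cite{Go} determined, up to two undecided cases, which regular tessellations are link complements. The question reduces to deciding when the normal closure of one parabolic element has finite index. The purpose of this paper is to give a simpler proof that the index is infinite in all cases outside his table.

\subsection{Earlier Work}

The proof in \cite[Section~8]{Go} assembles the quotient from Ford domains and follows the vertex links on the boundary through an induction, separately for each solid. This leaves 24 cases, which are treated with SnapPy and Gap in \cite[Section~10]{Go}. Baker, G\"orner and Reid \cite{BGR,TR} later classified all principal congruence link complements. They bound the level using the 6-theorem and a systole estimate, and again treat the remaining levels by computer. For the level $4+3i$, they repeat the Gap calculation of \cite{Go}.

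Most of our tools are known. Coning off cusps to obtain an aspherical space goes back to Mosher and Sageev and to Fujiwara and Manning, see \cite{FM}. For cubes and dodecahedra, we apply Gromov's flag condition. For tetrahedra, we prove directly a small special case of the asphericity of locally 6-large complexes, due to Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}. The six special cases are known in the language of abstract polytopes. Our treatment of them follows McMullen and Schulte \cite[Chapters~10 and~11]{MS} and uses Hermitian forms as in Coxeter \cite{Cox}.

The step that appears to be new concerns octahedra. Moving curvature along the edges of a diagram is a familiar device in small cancellation theory. We move it in a direction determined by the handedness of the cusp tori, and this reaches the chiral cases $5+i$ and $4+3i$.

\subsection{Remarks}

This paper falls short of a self-contained proof of G\"orner's theorem in one respect. The theorem also asserts that the manifolds in the table have finite volume and that 19 of them embed in $S^3$. This is a finite verification, done by computer in \cite{Go}. We state it as Computation~\ref{fact:finite} and have neither simplified nor rerun it. No other result of \cite{Go} is used, and the proof that the table is complete does not depend on this one.

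\section{Main Theorem and Overview}

Let $\{p,q,r\}$ be one of $\{3,3,6\}$, $\{4,3,6\}$, $\{5,3,6\}$, $\{3,4,4\}$, and let $\Gamma$ be the group of orientation-preserving symmetries of this tessellation of $\H^3$. Put $u=e^{2\pi i/r}$ and $\calO=\Z[u]$, and write $\zeta$ for $u$ when $r=6$. We work in the upper half space, with $0,\infty,1$ consecutive vertices of a face. The neighbors of $\infty$ are then the points of $\calO$, and the stabilizer of $\infty$ consists of the maps $w\mapsto u^kw+t$ with $t\in\calO$. Let $p_t$ be the translation $w\mapsto w+t$.

\begin{definition}
A regular tessellation is a quotient of $\H^3$ by a torsion-free normal subgroup of $\Gamma$. For $z\in\calO\setminus 0$, let $U_z$ be the normal closure of $p_z$ in $\Gamma$. The manifold or orbifold $\U_z=\U_z^{\{p,q,r\}}=\H^3/U_z$ is the universal regular tessellation of cusp modulus $z$.
\end{definition}

Up to isometry, $\U_z$ is unchanged when $z$ is conjugated or multiplied by a unit. So we may assume that $z$ is in {\bf canonical form}, meaning $z=a+bu$ with $a\geq b\geq 0$.

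\begin{theorem}[G\"orner]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] A regular tessellation that is a link complement is a finite-volume universal regular tessellation.
\item[(b)] Every finite-volume universal regular tessellation appears in Table~\ref{table}.
\item[(c)] The entries other than ``?'' have finite volume, and the manifolds among them not marked with $*$ are link complements.
\end{enumerate}
Up to homeomorphism, there are thus 20 or 21 finite-volume manifold universal regular tessellations and 19 to 21 regular tessellation link complements.
\end{theorem}

\begin{table}[h]
\caption{Numbers of solids and cusps of $\U_z$, from \cite{Go}.}\label{table}
\begin{tabular}{r|c|c|c||r|c}
$z$ & $\{3,3,6\}$ & $\{4,3,6\}$ & $\{5,3,6\}$ & $z$ & $\{3,4,4\}$\\ \hline\hline
$1$ & orbifold & orbifold & orbifold & $1$ & orbifold\\
$1+\zeta$ & orbifold & 6, 8 & orbifold & $1+i$ & orbifold\\
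$2$ & 10, 5 & 16, 16 & 240, 600 & $2$ & 4, 6\\
$2+\zeta$ & 28, 8 & 84, 48 & ? & $2+i$ & 5, 6\\
$2+2\zeta$ & 120, 20 & & & $2+2i$ & 16, 12\\
$3$ & 54, 12 & & & $3$ & 30, 20\\
$3+\zeta$ & 182, 28 & & & $3+i$ & 30, 18\\
$3+2\zeta$ & 570, 60 & & & $3+2i$ & 91, 42\\
$4$ & 640, 80 & & & $4+i$ & 204, 72\\
$4+\zeta$ & 672, 64 & & & $4+2i$ & 122880, $36864^*$
\end{tabular}
\end{table}

Section~\ref{sec:cusp} proves (a) and describes the cusps of $\U_z$. Section~\ref{sec:cone} shows that, after coning off the cusps, finite volume forces an essential sphere. Section~\ref{sec:large} rules out such a sphere for large $z$, and Section~\ref{sec:special} handles the six cases that are left.

\section{Cusp Modulus}\label{sec:cusp}

The first lemma is the standard observation on which \cite{Go} and \cite{BGR} also rest.

\begin{lemma}\label{lemma:link}
If a regular tessellation $\H^3/M$ is a link complement, then it has finite volume and $M=U_z$ for some $z$.
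\end{lemma}

\begin{proof}
A non-trivial normal subgroup of $\Gamma$ is non-elementary. Hence the toroidal ends of $\H^3/M$ are cusps and its volume is finite. By the Wirtinger presentation, $M$ is generated by meridians, which are parabolic. Since $\Gamma$ has one cusp, each of them is conjugate in $\Gamma$ to some $p_t\in M$. The set $\{t:p_t\in M\}$ is closed under addition and under multiplication by $u$, so it is an ideal $z\calO$. Thus $M=U_z$.
\end{proof}

Let $P_z=\{p_t:t\in z\calO\}\subset U_z$. Let $T_z$ be the quotient by $P_z$ of the plane tessellation $\{q,r\}$ with vertex set $\calO$.

\begin{lemma}\label{lemma:congruence}
The translations in $U_z$ are exactly the elements of $P_z$. If $|z|>2$, then $U_z$ is torsion-free, so $\U_z$ is a manifold with all cusp cross-sections equal to $T_z$.
\end{lemma}

\begin{proof}
Put $\lambda=2\cos(\pi/p)$. The rotation of order $p$ of the face through $1,\infty,0$ is $w\mapsto 1/(\lambda^2(1-w))$. Hence $\Gamma$ contains the half-turn $w\mapsto 1/(\lambda^2w)$, which exchanges $0$ and $\infty$. As the 1-skeleton is connected, this half-turn and the stabilizer of $\infty$ generate $\Gamma$. After conjugating by $w\mapsto\lambda w$, the group $\Gamma$ is generated by
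$$\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\quad\begin{pmatrix}u&0\\0&1\end{pmatrix},\quad\begin{pmatrix}0&1\\1&0\end{pmatrix}\in\mathrm{GL}(2,\A),$$
where $\A$ is the ring of all algebraic integers. So every element of $U_z$ is represented by a matrix $g=I+\lambda zA$ of determinant 1, where $A$ has entries in $\A$.

If $g$ represents $p_t$, then $t/z\in\A\cap\Q(u)=\calO$. If $g$ has finite order and $\eta$ is an eigenvalue, then $(\eta-1)/z$ is an algebraic integer whose conjugates all have modulus at most $2/|z|$. For $|z|>2$, this forces $\eta=1$ and $g=I$.
\end{proof}

\section{The Coned-Off Tessellation}\label{sec:cone}

Assume $|z|>2$. Let $X_z$ be the complex obtained from $\U_z$ by adding a vertex at each cusp. Its 3-cells are compact Platonic solids and each vertex has link $T_z$.

\begin{lemma}\label{lemma:sphere}
The complex $X_z$ is simply connected. If $\U_z$ has finite volume, then $\pi_2(X_z)\neq 0$.
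\end{lemma}

\begin{proof}
The map $U_z=\pi_1(\U_z)\to\pi_1(X_z)$ is onto and kills the conjugates of $p_z$, which generate $U_z$. Suppose that $\U_z$ has finite volume and $c\geq 1$ cusps. A compact 3-manifold bounded by tori has Euler characteristic 0, so $c=\chi(X_z)=1+b_2-b_3$. The oriented solids add up to a 3-cycle, so $b_3\geq 1$ and $b_2\geq c$. By the Hurewicz theorem, $\pi_2(X_z)\cong H_2(X_z)\neq 0$.
\end{proof}

\section{Proof of Infinite Volume for Large Cusp Modulus}\label{sec:large}

\begin{theorem}\label{thm:large}
Let $z=a+bu$ be in canonical form. Then $\pi_2(X_z)=0$, and hence $\U_z$ has infinite volume, in the following cases:
\begin{itemize}
\item $\{4,3,6\}$ or $\{5,3,6\}$ with $a+b\geq 4$,
\item $\{3,3,6\}$ with $a+b\geq 6$,
\item $\{3,4,4\}$ with $2a+b\geq 11$.
\end{itemize}
\end{theorem}

All these $z$ have $|z|>2$. For $r=6$, we will use the following observation:
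\begin{equation}\label{eq:steps}
\text{a non-zero element of $z\calO$ is not a sum of fewer than $a+b$ units.}
\end{equation}
For $z$, and hence for its unit multiples, this holds because the linear function $x+y\zeta\mapsto x+y$ is at most 1 on units. All other non-zero multiples have modulus at least $\sqrt3\,|z|\geq a+b$.

\subsection{The Cases $\{4,3,6\}$ and $\{5,3,6\}$}

A simplicial complex is flag if any pairwise adjacent vertices span a simplex. Gromov's criterion \cite[II.4.1, II.5.2, II.5.18]{BH} says the following. Suppose a simply connected complex is glued from unit Euclidean cubes, or from compact right-angled regular hyperbolic dodecahedra, and all its vertex links are flag simplicial complexes. Then it is CAT(0), and so contractible.

By \eqref{eq:steps}, a closed edge path of length at most 3 in $T_z$ lifts to a closed path in the plane. Thus $T_z$ is a flag simplicial complex. Giving the solids of $X_z$ the above shapes, we conclude that $X_z$ is contractible.\qed

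\subsection{Spherical Diagrams}

For the other two cases, we have $p=3$ and $\lambda=1$. Every element of $U_z$ is then represented by a matrix in $\mathrm{SL}(2,\calO)$ congruent to $I$ modulo $z$. Such a matrix sends $\infty$ to a reduced fraction whose denominator is divisible by $z$. The other vertices of a solid at $\infty$ have denominator $1$ or $1+i$, so each solid embeds in $X_z$. Since distinct units are incongruent modulo $z$, two points of $\calO$ are equivalent under $U_z$ only if they are congruent modulo $z$. It follows that the 2-skeleton of $X_z$ is a simplicial complex. We give each solid its regular Euclidean shape.

\begin{definition}
A diagram is a finite connected graph in $S^2$ together with a map $f:S^2\to X_z$ that sends vertices to vertices, each edge linearly to a segment (possibly a point) in a solid, and the closure of each complementary region into a single solid. It is essential if $f$ is not null-homotopic. It is minimal if it has the fewest vertices among essential diagrams.
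\end{definition}

Suppose from now on that $\pi_2(X_z)\neq 0$. Simplicial approximation in the 2-skeleton shows that essential diagrams exist. Since solids are convex, we may change $f$ on a region within its solid without changing the homotopy class. We use three moves:
\begin{enumerate}
\item Join two corners of a region by a new edge.
\item Contract an edge that is not a loop and is mapped to a point. This removes a vertex.
\item Collapse a loop, which is necessarily mapped to a point. This splits an essential diagram into two diagrams, at least one of them essential.
\end{enumerate}

\begin{lemma}\label{lemma:tidy}
There is a minimal diagram in which every region is either a triangle mapped homeomorphically to a face of $X_z$, or a square mapped homeomorphically to an equatorial square of an octahedron.
\end{lemma}

\begin{proof}
Take a minimal diagram with the fewest edges. By move (3), it has no loops. Suppose two corners of a region have the same image, and join them by an edge. If this edge is not a loop, move (2) contradicts minimality. If it is a loop, each side contains a further vertex, and move (3) contradicts minimality. So the corners of each region have distinct images. An essential diagram has more than one region, so each region is bounded by a simple cycle and each edge separates two regions.

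These two regions cannot map into a common solid, since we could then delete the edge. In particular, no edge maps to a diagonal of an octahedron. There are no bigons either, because a bigon can be pushed into an edge of $X_z$ and thus into the solid of a neighboring region. Hence the boundary of each region maps to a simple cycle in the 1-skeleton of a solid. Use move (1) to cut these cycles along chords that are edges of the solid. The chordless cycles that remain bound faces or equatorial squares.
\end{proof}

Fix such a diagram and a vertex $v$ of it. Use $\Gamma$ to move a lift of $f(v)$ to $\infty$. Go once around $v$, lifting the regions in turn to ideal polygons in $\H^3$. The edges at $v$ lift to vertical lines, whose feet form a path $t_0,\dots,t_n$ in $\calO$. We call it the {\bf path of $v$}. It is well defined up to the maps $w\mapsto u^kw+t$ and the choice of starting point and direction. A triangle contributes a unit step and a square contributes a diagonal step $\pm1\pm i$. The {\bf displacement} $t_n-t_0$ lies in $z\calO$. Call two points of $\calO$ {\bf close} if they are equal or differ by a unit or, for $\{3,4,4\}$, by $\pm1\pm i$.

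\begin{lemma}\label{lemma:slide}
If the path of $v$ has displacement 0, then none of its points is close to all the others.
\end{lemma}

\begin{proof}
Suppose that $t_0$ is close to all the others, and let $e=vv'$ be the corresponding edge. Each step lies in one of the $r$ polygons of $\{q,r\}$ around $t_0$. As the path closes up, the regions at $v$ lift together into the $r$ solids around the edge from $\infty$ to $t_0$, each region into one solid. Slide $f(v)$ along this edge to $f(v')$, keeping the other vertices fixed and all edges straight. This is consistent along the edges at $v$, because any two of these solids meet in a common convex cell containing the edge from $\infty$ to $t_0$. The homotopy extends over the regions by convexity. Now $e$ maps to a point, and move (2) contradicts minimality.
\end{proof}

\subsection{The Case $\{3,3,6\}$}

All regions are triangles, so by Euler's formula the path of some vertex has at most five steps. By \eqref{eq:steps}, this path is closed.

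The triangular lattice has three families of parallel lines. Each step moves to a neighboring line in exactly two families, so there are at most ten such moves in total. A closed path that meets three lines of one family makes at least four moves in that family. Hence, for some family, the path stays on two neighboring lines. Number the lattice points on these lines in zigzag order, so that points are close exactly when their numbers differ by at most 2. The lowest and the highest point of the path are joined by an arc of at most two steps. Some point of that arc is close to both, and therefore to all points of the path. This contradicts Lemma~\ref{lemma:slide}.\qed

\subsection{The Case $\{3,4,4\}$}

We measure angles in multiples of $30^\circ$, so a corner of a triangle has angle 2 and a corner of a square has angle 3. If the path of $v$ has $n$ steps, $d$ of them diagonal, the total angle at $v$ is $2n+d$.

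Let $e$ be an edge at $v$ between a triangle and a square, and let $s$ and $s'$ be their respective steps in the path of $v$. Define the {\bf twist}
$$\tau(v,e)=\tfrac12\operatorname{sign}\operatorname{Im}(s'/s)\in\{\pm\tfrac12\}.$$
For all other edges, let $\tau(v,e)=0$.

\begin{lemma}\label{lemma:twist}
The twists at the two ends of an edge add up to 0.
\end{lemma}

\begin{proof}
Lift $e$ to the line from $\infty$ to $0$, with $v$ at $\infty$. The triangle and the square lie in vertical half planes over rays $\R_{>0}\,x$ and $\R_{>0}\,y$. One of the two steps enters 0 and the other leaves it, so $s'/s$ is a positive multiple of $-y/x$. The half-turn $w\mapsto 1/w$ in $\Gamma$ moves the other end of $e$ to $\infty$. It replaces $y/x$ by its inverse, whose imaginary part has the opposite sign.
\end{proof}

Define the weight of $v$ by $\mu(v)=2n+d+\sum_e\tau(v,e)$. It is an integer, because the number of non-zero twists at $v$ is even. Euler's formula and Lemma~\ref{lemma:twist} give
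$$\sum_v\big(12-\mu(v)\big)=24.$$
The next lemma contradicts this equation and so finishes the proof of Theorem~\ref{thm:large}.

\begin{lemma}
If $2a+b\geq 11$, then $\mu(v)\geq 12$ for every vertex $v$.
\end{lemma}

\begin{proof}
Let $z'$ be the displacement of the path of $v$.

\emph{Case $z'\neq 0$.} Let $\ell(x+iy)=2x+y$. Rotating the path by a power of $i$ does not change the twists. If $z'$ is a unit multiple of $z$, rotate so that $z'=z$. Otherwise, $5|z|^2\geq(2a+b)^2\geq121$ gives $|z'|^2\geq 2|z|^2\geq 50$. In that event, rotate so that $z'$ makes an angle of at most $45^\circ$ with $2+i$, which gives $\ell(z')\geq\sqrt{125}>11$. So either $\ell(z')\geq 12$, or $z'=z$ and $2a+b=11$.

Let $\sigma(s)$ be the angle belonging to a step $s$ minus $\ell(s)$:
$$\begin{array}{c|cccccccc}
s&1&1+i&i&1-i&-i&-1+i&-1&-1-i\\ \hline
\sigma(s)&0&0&1&2&3&4&4&6
\end{array}$$
Summing over the edges $e$ at $v$, with $s_1$ and $s_2$ the steps on either side of $e$, we obtain
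$$\mu(v)=\ell(z')+\sum_e\Big(\tfrac12\sigma(s_1)+\tfrac12\sigma(s_2)+\tau(v,e)\Big).$$
Every term of the sum is non-negative. Indeed, a negative twist can only be a problem if $\sigma(s_1)=\sigma(s_2)=0$, and the twist between the steps $1$ and $1+i$ is $+\frac12$. Moreover, a term vanishes only if $s_1=s_2\in\{1,1+i\}$ or $\{s_1,s_2\}=\{i,1+i\}$.

Thus $\mu(v)\leq 11$ would require that $z'=z$, that $2a+b=11$, and that all terms vanish. Then either all steps equal 1, so $b=0$, or all steps lie in $\{i,1+i\}$, so $b\geq a$ and hence $b=a$. Neither is compatible with $2a+b=11$.

\emph{Case $z'=0$.} Let $k$ be the number of maximal runs of diagonal steps in the cyclic sequence of steps, with $k=0$ if all steps are diagonal. Each run accounts for two twists, so
$$\mu(v)\geq 2n+d-k\geq 2n.$$
We may therefore assume $n\leq 5$. The closed path then meets at most three rows and at most three columns of the lattice. If it met at most two rows or at most two columns, one of its points would be close to all the others. So by Lemma~\ref{lemma:slide}, it reaches all four sides of a $3\times3$ block of lattice points and avoids the center. Its horizontal and vertical travel add up to $n+d$, so $n+d\geq 8$.

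A step in the block that avoids the center is a unit step exactly when one of its ends is a corner of the block. Hence the unit steps come in consecutive pairs. This leaves $(n,d,k)=(4,4,0)$, $(5,5,0)$ and $(5,3,1)$, and in each case $2n+d-k\geq 12$.
\end{proof}

\section{Proof of Infinite Volume for Special Cases}\label{sec:special}

\begin{theorem}\label{thm:special}
The following have infinite volume:
$$\U^{\{3,4,4\}}_4,\quad\U^{\{3,4,4\}}_5,\quad\U^{\{3,4,4\}}_{3+3i},\quad\U^{\{3,3,6\}}_5,\quad\U^{\{4,3,6\}}_3,\quad\U^{\{5,3,6\}}_3.$$
\end{theorem}

For a vertex $\xi$ of the tessellation of $\H^3$, let $P_z(\xi)$ be the $\Gamma$-conjugate of $P_z$ that fixes $\xi$. These groups generate $U_z$. In all six cases $\bar z\calO=z\calO$, so they are also permuted by the orientation-reversing symmetries.

Let $\Delta$ be a finite-volume Coxeter polyhedron whose reflection group $W$ preserves the tessellation. Every vertex $\xi$ is $W$-equivalent to an ideal vertex of $\Delta$. So it suffices to find a homomorphism $\rho$ on $W$ that has infinite image and whose kernel contains $P_z(\xi)$ for each ideal vertex $\xi$ of $\Delta$. Then $U_z\subset\ker\rho$ has infinite index in $W$. We write $w=x+iy$ for points of $\C$.

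\subsection{The Cases $\{3,4,4\}$}

For $z=n\in\{4,5\}$, let $\Delta$ lie over the square $0\leq x,y\leq\frac12$ and outside the unit hemisphere centered at 0. Its only ideal vertex is $\infty$. Order its faces as $x=0$, $x=\frac12$, the hemisphere, $y=\frac12$, $y=0$. The Coxeter graph is then a path with labels $\infty,3,3,\infty$, and the two pairs of parallel faces give $p_1$ and $p_i$. Replacing $\infty$ by $n$ kills $P_n$. The quotient is the affine Coxeter group $[4,3,3,4]$ or the hyperbolic Coxeter group $[5,3,3,5]$, and both are infinite.

For $z=3+3i$, let $\Delta$ be the bipyramid spanned by a face and the centers of the two adjacent octahedra. Its six faces lie in equatorial planes and all its dihedral angles are right angles. Let $F_j^+$ and $F_j^-$ be the faces containing the $j$-th edge of the triangle. The parallel pairs are $F_j^+,F_k^-$ with $j\neq k$, so the Coxeter graph is a hexagon with all labels $\infty$. Each ideal vertex can be moved to $\infty$ so that its cross-section is the square with corners $0,\frac{1+i}2,1,\frac{1-i}2$. Its two parallel pairs then give $p_{1+i}$ and $p_{1-i}$. Replacing every $\infty$ by 3 thus kills $P_{3+3i}(\xi)$ at all three ideal vertices. The quotient is the infinite affine group $\tilde A_5$.

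\subsection{The Cases $\{p,3,6\}$}

Here $z=n$ with $(p,n)=(3,5)$, $(4,3)$ or $(5,3)$. Let $\Delta$ lie over the equilateral triangle with corners $0$ and $\frac12\pm\frac{i}{2\sqrt3}$, and outside the hemisphere of radius $1/\lambda$ centered at 0. Since $1/\lambda>1/\sqrt3$, its only ideal vertex is $\infty$. Let $R_0$ be the reflection in the hemisphere, $R_1$ the reflection in $x=\frac12$, and $R_2,R_3$ the reflections in the other two sides. The Coxeter graph is a triangle $R_1,R_2,R_3$ with labels 3, together with an edge labeled $p$ from $R_0$ to $R_1$. As $R_2R_3R_2$ is the reflection in $x=0$, we have $p_1=R_1\cdot R_2R_3R_2$. The group $P_n$ is generated by $p_n$ and its conjugate under $R_2R_3$, so it is enough to kill $p_n$.

Let $\omega=e^{2\pi i/n}$ and let $h$ be the Hermitian form on $\C^4$ with Gram matrix
$$\begin{pmatrix}2&-\lambda&0&0\\-\lambda&2&-1&-\bar\omega\\0&-1&2&-1\\0&-\omega&-1&2\end{pmatrix}$$
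in the basis $e_0,\dots,e_3$. Let $\rho(R_j)$ be the reflection $v\mapsto v-h(v,e_j)e_j$. Suppose $e,e'$ are independent vectors of norm 2 with $|h(e,e')|=2\cos(\pi/m)$, where $m\geq2$ is an integer. They span a positive definite plane, so the product of their reflections has order $m$. Hence $\rho$ is a homomorphism. Furthermore, $\rho(R_2R_3R_2)$ is the reflection in $e_2+e_3$, and $|h(e_2+e_3,e_1)|=|1+\omega|=2\cos(\pi/n)$. Thus $\rho(p_n)=1$.

If $\rho(W)$ were finite, it would preserve a positive definite Hermitian form $h'$. Then $\rho(R_j)$ would be the $h'$-orthogonal reflection in $e_j$, so $h'(\cdot,e_j)=c_jh(\cdot,e_j)$ with $c_j>0$. Hermitian symmetry gives $c_j=c_k$ whenever $h(e_j,e_k)\neq0$. As the Coxeter graph is connected, $h$ would be positive definite. But
$$\det h=4-4\cos(2\pi/n)-3\lambda^2$$
equals $2-\sqrt5$, $0$ and $\frac32(1-\sqrt5)$ in the three cases. This proves Theorem~\ref{thm:special}.\qed

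\section{Proof of Main Theorem}

Part (a) is Lemma~\ref{lemma:link}.

For (b), we list the $z$ in canonical form that Theorem~\ref{thm:large} does not cover.
\begin{itemize}
\item For $\{3,3,6\}$, they satisfy $a+b\leq5$. These are the ten values in the table and $5$.
\item For $\{4,3,6\}$ and $\{5,3,6\}$, they satisfy $a+b\leq 3$. These are the four values in the table and $3$.
\item For $\{3,4,4\}$, they satisfy $2a+b\leq10$. These are the ten values in the table and $4$, $5$, $3+3i$.
\end{itemize}
The six values not in the table are those of Theorem~\ref{thm:special}.

Part (c) is the following finite verification, which we quote.

\begin{fact}[{\cite[Sections~7.1 and~7.3]{Go}}]\label{fact:finite}
For each entry of Table~\ref{table} other than ``?'', the space $\U_z$ has finite volume and is an orbifold or a manifold of the size shown. Each of the 19 manifolds not marked with $*$ has a Dehn filling homeomorphic to $S^3$.
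\end{fact}

The fillings are recorded in SnapPy files accompanying \cite{Go}. The 14 cases that are principal congruence manifolds were also verified by an independent method in \cite[Part~2]{TR}.

It remains to count. The table has 20 manifold entries, and the entry ``?'' is a manifold by Lemma~\ref{lemma:congruence}. In a finite-volume regular tessellation, cusp neighborhoods of equal size lift to a $\Gamma$-invariant family of horoballs. So the tessellation is the canonical cell decomposition of \cite{EP}. By Mostow--Prasad rigidity, the homeomorphism type then determines $\{p,q,r\}$ and the tessellated torus $T_z$. Distinct finite-volume manifold entries are therefore not homeomorphic. This gives 20 or 21 manifolds, of which at least 19 are link complements.\qed

\section{Discussion}

The twist is needed only when $2a+b=11$, that is, for $5+i$ and $4+3i$. For these, a vertex of a diagram can have total angle $330^\circ$, but then its path consists of steps $1$ and $1+i$ and all its non-zero twists are positive. Such a vertex recovers the missing angle from its neighbors.

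The bounds in Theorem~\ref{thm:large} cannot be lowered for tetrahedra, cubes or octahedra, as the entries $4+\zeta$, $2+\zeta$ and $4+2i$ of the table show. Our argument does not decide the two questions left open in \cite{Go}: whether $\U^{\{5,3,6\}}_{2+\zeta}$ has finite volume, and whether $\U^{\{3,4,4\}}_{4+2i}$ is a link complement. We also do not know a proof of Computation~\ref{fact:finite} that avoids the computer.

\begin{thebibliography}{BGR2}

\bibitem[BGR1]{BGR} M. D. Baker, M. G\"orner and A. W. Reid, \emph{All principal congruence link groups}, J. Algebra 528 (2019); arXiv:1802.01275.

\bibitem[BGR2]{TR} M. D. Baker, M. G\"orner and A. W. Reid, \emph{Technical report: All principal congruence link groups}, arXiv:1902.04722.

\bibitem[BH]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Cox]{Cox} H. S. M. Coxeter, \emph{Groups generated by unitary reflections of period two}, Canad. J. Math. 9 (1957), 243--272.

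\bibitem[EP]{EP} D. B. A. Epstein and R. C. Penner, \emph{Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. 27 (1988), 67--80.

\bibitem[FM]{FM} K. Fujiwara and J. F. Manning, \emph{CAT(0) and CAT($-1$) fillings of hyperbolic manifolds}, J. Differential Geom. 85 (2010); arXiv:0901.0056.

\bibitem[G\"or]{Go} M. G\"orner, \emph{Regular tessellation link complements}, Exp. Math. 24 (2015); arXiv:1406.2827.

\bibitem[J\'S]{JS} T. Januszkiewicz and J. \'Swi\k{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. IH\'ES 104 (2006), 1--85.

\bibitem[MS]{MS} P. McMullen and E. Schulte, \emph{Abstract regular polytopes}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
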